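\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\oM}{\overline M}
\newcommand{\oE}{\overline E}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\oS}{\overline S}
\newcommand{\oG}{\overline G}
\newcommand{\oRic}{\overline{\operatorname{Ric}}}
\newcommand{\ko}{\mathring k}
\newcommand{\mH}{m_{\mathrm H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
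\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}:\ }

\title[CMC-characterization of asymptotically hyperbolic manifolds]
{The CMC-characterization of asymptotically hyperbolic $3$-manifolds:
a counterexample, a correction, and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Rigger, Neves--Tian, and Nerz, an asymptotically hyperbolic
$3$-manifold with timelike mass vector is foliated near infinity by spheres of
constant mean curvature (CMC). In 2017, Nerz stated that such a foliation
characterizes these manifolds. We show by an explicit example that this is false
as stated. It becomes true if the trace-free second fundamental form of the
leaves decays faster than their inverse area and the bound on the scalar
curvature is imposed pointwise. Neither condition can be omitted. We give a
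short proof of both implications of the corrected theorem. The chart at infinity
is obtained from one estimate for Jacobi fields and one convolution.
\end{abstract}
\maketitle

\section{Introduction}

Foliations by spheres of constant mean curvature (CMC) entered the study of
isolated gravitating systems in 1996, when Huisken--Yau used them to define a
center of mass, \cite{HY}. Rigger and Neves--Tian constructed such foliations in
asymptotically hyperbolic manifolds, \cite{Rig,NT1,NT2}. Nerz reduced their
assumptions to a decay rate $\delta>\frac52$ of the metric, a decay rate
$\upsilon>3$ of the scalar curvature, and a timelike mass vector, \cite{Ner16}.
One may ask conversely whether the foliation determines coordinates at infinity.
For the Euclidean setting we refer to \cite{Ner15} and the survey \cite{CM}. For
the hyperbolic setting, a positive answer is the main theorem of \cite{Ner17}.

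That theorem cannot be proved as it stands, because it is false. A
counterexample is obtained from the Schwarzschild--Anti-de Sitter metric by
rotating the circles of latitude of its spheres at different speeds. In this
article we identify the missing hypotheses and prove the corrected theorem by a
more elementary method.

\subsection{The main results}
The terms used here are defined in Section~\ref{sec:notation}. The leaf
$\Sigma_\sigma$ has mean curvature $2\coth\sigma$ and trace-free second
fundamental form $\ko$, and $\oS$ is the scalar curvature of the surrounding
manifold.

\begin{maintheorem}[Corrected CMC-characterization]\label{thm:main}
Let $\delta\in(\frac52,3]$ and $\upsilon>3$. A Riemannian $3$-manifold
$(\oM,\og)$ is $C^2_{\delta,\upsilon}$-asymptotically hyperbolic with timelike
mass vector if and only if it contains a family
$\{\Sigma_\sigma\}_{\sigma>\sigma_0}$ of surfaces such that
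\begin{enumerate}[label=\textup{(\alph*)}]
\item the family is $W^{2,\infty}_{\delta,\upsilon}$-asymptotically round;
\item for each $\sigma_1>\sigma_0$, the leaves with $\sigma>\sigma_1$ cover
the complement of a compact set;
\item the family is locally unique;
\item its Ricci-mass is uniformly timelike and bounded;
\item $\sup_{\Sigma_\sigma}|\ko|=o(e^{-2\sigma})$;
\item $\sup_{\Sigma_\sigma}|\oS+6|=O(e^{-\upsilon\sigma})$.
\end{enumerate}
The hyperbolic Hawking mass of $\Sigma_\sigma$ then converges to the total mass.
Conditions \textup{(a)--(e)} alone imply all of these conclusions, except that
the pointwise bound $\oS+6=O(e^{-\upsilon r})$ is replaced by
$e^r(\oS+6)\in L^1$.
\end{maintheorem}

The statement \cite[Thm~1]{Ner17} is this equivalence without (e) and (f), for
$\delta\in(\frac52,3)$ and $\upsilon\ge\delta+\frac12$. Condition (f) is a minor
repair: (a) contains the same bound, but only for the mean over each leaf.
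Condition (e) is the essential one.

\begin{maintheorem}[Both additional conditions are needed]\label{thm:counter}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a complete metric on $\R^3$ with a family of strictly stable
CMC-spheres that satisfies \textup{(a)--(d)} and \textup{(f)} for all
$\delta\le3$ and $\upsilon\le4$, as well as
$\sup_{\Sigma_\sigma}|\ko|=O(e^{-2\sigma})$, such that the metric is not
$C^2_\delta$-asymptotically hyperbolic for any $\delta>2$.
\item For $\delta\in(\frac52,3]$ and $\upsilon=2\delta+1$, there is a complete
metric on $\R^3$ that has a family satisfying \textup{(a)--(e)} and is not
$C^2_{\delta,\upsilon}$-asymptotically hyperbolic.
\end{enumerate}
\end{maintheorem}

\begin{remark}[The step that fails]
An estimate stronger than (e) is claimed to follow from (a)--(d) in
\cite[Lemma~5.3]{Ner17}. In its proof, a multiple of
$\int Hu|\ko|^p\,d\mu$ is dropped from a two-sided estimate on account of its
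sign. But the linearized evolution equation of $\ko$ has homogeneous solutions
of size $e^{-2\sigma}$, and Theorem~\ref{thm:counter}(i) realizes one of them.
\end{remark}

Given that lemma, the chart in \cite{Ner17} is built from two flows of surfaces
in hyperbolic space. They are controlled by two continuity arguments, a
regularity theorem for almost umbilic surfaces, and the evolution of the Hawking
mass. Weighted elliptic estimates on $\oM$ then give the decay rate. We need
none of these. We shoot geodesics inwards from one distant leaf, send the leaf
to infinity, and smooth the limit map. No result of \cite{Ner16,Ner17} is used.
In particular we reprove the existence of the foliation, which \cite{Ner17}
quotes from \cite{Ner16}.

Several ideas are taken from earlier work. That the mass makes the stability
operator invertible, and so controls the lapse function, is the idea of
\cite{HY,NT1,Ner16,Ner17}. Our use of a centered conformal parametrization is a
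variant of the Kazdan--Warner argument of Neves--Tian, \cite{NT2}. Geodesics
running \emph{outwards} from a fixed convex surface were analyzed under
curvature decay assumptions in \cite{ST,BG,HQS}, where the threshold $e^{-2r}$
for the second fundamental form appears as well. The smoothing is a center of
mass construction in the manner of Karcher, \cite{Kar}. The existence proof is
a Lyapunov--Schmidt reduction as in \cite{Ye,EK}. The counterexamples are
quasi-spherical metrics in the sense of Bartnik, \cite{Bar}, and the obstruction
in the first corresponds to the trace-free second order term of a
Fefferman--Graham expansion, \cite{FG}.

\section{Structure of the paper}

Section~\ref{sec:notation} contains the definitions and the two results that we
quote beyond textbook material. We estimate the lapse function of a single leaf
in Section~\ref{sec:spheres} and deduce in Section~\ref{sec:covers} that the
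leaves form a foliation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:twist}, which can be read directly
after Section~\ref{sec:notation}, proves Theorem~\ref{thm:counter}. The appendix
treats graphs over spheres in a given chart. It is needed for the mass and for
the existence of the foliation, but not for the construction of the chart.

\section{Assumptions and notation}\label{sec:notation}

\begin{notation}[Tensors and constants]
Manifolds are smooth and connected. Three-dimensional quantities are barred, and
$\oG:=\oRic-(\frac12\oS+1)\og$. A surface $\Sigma\subset\oM$ has metric $g$,
Gau\ss\ curvature $K$, unit normal $\nu$, second fundamental form
$k=\og(\overline\nabla\nu,\cdot)$, and mean curvature $H$. Thus spheres have
$H>0$ for the outer normal; \cite{Ner17} uses the opposite sign. A normal
variation $f\nu$ changes $H$ by $-Lf$, where
$L:=\Delta_g+|k|^2+\oRic(\nu,\nu)$ is the stability operator.

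The unit sphere $\Sp$ has metric $\Omega$, Laplacian $\Delta$, and coordinate
functions $\omega=(\omega^1,\omega^2,\omega^3)$. Hyperbolic space $\HH$ has the
metric $\oh=dr^2+\sinh^2(r)\,\Omega$ and the origin $o$. We identify it with a
hyperboloid in Minkowski space $\R^{3,1}$ by
$V=(V^\alpha)_{\alpha=0}^3:=(\cosh r,\sinh r\;\omega)$. We abbreviate
\[
 s:=\sinh\sigma,\qquad \ve:=s^{2-\delta},\qquad
 \beta:=\min\{2\delta-5,\upsilon-3\}>0 .
\]
For large $\sigma$ we have $s^{-1}\le\ve\le s^{-\beta}$ and
$\ve^2\le s^{-1-\beta}$. Constants $C$ and $O(\cdot)$ are independent of
$\sigma$, and $o(\cdot)$ refers to $\sigma\to\infty$.
\end{notation}

\begin{definition}[Asymptotically hyperbolic manifolds and their mass]
A \emph{$C^2_\delta$-asymptotically hyperbolic chart} is a diffeomorphism $x$
from an open subset of $\oM$ onto $\{r>R_0\}\subset\HH$ such that
$\oM\setminus x^{-1}\{r>R\}$ is compact for all $R\ge R_0$ and
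\[
 |\og-\oh|+|\nabla^{\oh}\og|+|\oRic+2\og|=O(e^{-\delta r}).
\]
It is \emph{$C^2_{\delta,\upsilon}$-asymptotically hyperbolic} if also
$\oS+6=O(e^{-\upsilon r})$. The same names are used for manifolds having such a
chart. If $e^r(\oS+6)\in L^1$, the \emph{mass vector} $\vec m\in\R^{3,1}$ is
\begin{equation}\label{eq:mass}
 m^\alpha:=-\frac1{8\pi}\lim\int_\Sigma\oG(\nabla^{\oh}V^\alpha,\nu)\,d\mu ,
\end{equation}
where $\Sigma$ runs through embedded spheres enclosing larger and larger balls.
If $\vec m$ is timelike, the \emph{total mass} is
$\operatorname{sgn}(m^0)\sqrt{-\langle\vec m,\vec m\rangle}$.
\end{definition}

Formula \eqref{eq:mass} is Herzlich's expression \cite{Her} for the mass of
\cite{CH}, and it is the form used in \cite[Sect.~3]{Ner17}. The limit exists
and is independent of the spheres. Indeed $\Hess_{\oh}V^\alpha=V^\alpha\oh$ and
$\dv\oG=0$, so the divergence of $\oG(\nabla^{\oh}V^\alpha,\cdot)$ is
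$-\frac12V^\alpha(\oS+6)+O(e^{(1-2\delta)r})$, which is integrable. Composing
the chart with a Lorentz transformation applies that transformation to $\vec m$.

Integrating $|dr|_{\og},|\partial_r|_{\og}=1+O(e^{-\delta r})$, we see that in
every such chart
\begin{equation}\label{eq:rdist}
 r=\dist_{\og}(p_0,\cdot)+O(1)\qquad\text{for any fixed }p_0\in\oM .
\end{equation}

\begin{definition}[Masses of a sphere]
The \emph{hyperbolic Hawking mass} of a sphere $\Sigma\subset\oM$ is
\[
 \mH(\Sigma):=\Big(\frac{|\Sigma|}{16\pi}\Big)^{1/2}
 \Big(1-\frac1{16\pi}\int_\Sigma(H^2-4)\,d\mu\Big).
\]
Let $f_0=|\Sigma|^{-1/2},f_1,f_2,\dots$ be orthonormal eigenfunctions of
$-\Delta_g$, ordered by eigenvalue. The \emph{Ricci-mass} $\vec m(\Sigma)$ has
the components ($i=1,2,3$)
\[
 m^0(\Sigma):=\frac{-|\Sigma|}{16\pi^{3/2}}\int_\Sigma\oG(\nu,\nu)f_0\,d\mu,
 \qquad
 m^i(\Sigma):=\frac{|\Sigma|}{16\sqrt3\,\pi^{3/2}}
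 \int_\Sigma\oG(\nu,\nu)f_i\,d\mu .
\]
\end{definition}

\begin{definition}[Round families, {\cite[Sect.~3]{Ner17}}]
A family $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$ is
\emph{$W^{2,\infty}_{\delta,\upsilon}$-asymptotically round} if there are
$c>0$ and $\eta\in(0,4]$ such that each $\Sigma_\sigma$ satisfies:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item it is an embedded sphere with $H\equiv2\coth\sigma$;
\item $\sup|\oRic+2\og|\le ce^{-\delta\sigma}$ and
$\fint|\oS+6|\,d\mu\le ce^{-\upsilon\sigma}$;
\item $\int fLf\,d\mu\le(4-\eta)s^{-2}\int f^2d\mu$ whenever $\int f\,d\mu=0$;
\item $e^{-2\sigma}|\Sigma_\sigma|\in(c^{-1},c)$, or
$|\mH|\in(c^{-1},c)$, or (R3) holds with $\frac12(4-\eta)$ in place of $4-\eta$.
\end{enumerate}
It is \emph{locally unique} if for each leaf there is $q\in(2,\infty)$ such that
all CMC normal graphs over this leaf with small $W^{2,q}$-norm belong to the
family. Its Ricci-mass is \emph{uniformly timelike and bounded} if
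$-\langle\vec m(\Sigma_\sigma),\vec m(\Sigma_\sigma)\rangle$ lies between two
positive constants.
\end{definition}

The proof that (a)--(e) yield a chart uses neither (R3) nor (R4), and of (d)
only the lower bound on $|m^0(\Sigma_\sigma)|$.

The Gau\ss\ equation reads
\begin{equation}\label{eq:gauss}
 K=\tfrac14H^2-1-\oG(\nu,\nu)-\tfrac12|\ko|^2 .
\end{equation}
For a sphere with $H\equiv2\coth\sigma$, this equation and the Gau\ss--Bonnet
theorem give
\begin{align}
 L&=\Delta_g+3s^{-2}-K+\tfrac12\big(|\ko|^2+\oS+6\big),\label{eq:L}\\
 m^0(\Sigma)&=\mH(\Sigma)+\frac1{8\pi}\Big(\frac{|\Sigma|}{16\pi}\Big)^{1/2}
 \int_\Sigma|\ko|^2d\mu .\label{eq:m0}
\end{align}

Besides comparison geometry and standard elliptic theory on surfaces, we use the
following two results.

\begin{theorem}[Effective uniformization, {\cite[Thm~3.1]{KS}}]\label{thm:KS}
Let $\gamma$ be a metric on a $2$-sphere with $|K_\gamma-1|\le\epsilon$, where
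$\epsilon$ is sufficiently small. Then there is a parametrization by $\Sp$ in
which $\gamma=e^{2v}\Omega$, $\int e^{2v}\omega\,d\Omega=0$, and
$|v|\le C\epsilon$.
\end{theorem}

In \cite{KS} the area is normalized to $4\pi$. By the Gau\ss--Bonnet theorem,
this changes $v$ only by a constant of size $O(\epsilon)$.

\begin{theorem}[Injectivity radius, {\cite[Sect.~4]{CGT}}]\label{thm:CGT}
Suppose that the unit ball about a point $p$ of a Riemannian $3$-manifold is
relatively compact, has sectional curvatures in $[-2,2]$, and has volume at least
$v_0>0$. Then the injectivity radius at $p$ has a positive lower bound depending
only on $v_0$.
\end{theorem}

\section{Regularity of asymptotically round spheres}\label{sec:spheres}

\begin{lemma}[The lapse function]\label{lem:lapse}
Let $\Sigma$ satisfy \textup{(R1)}, \textup{(R2)}, $|\ko|\le cs^{1-\delta}$, and
$|\mH|\ge c^{-1}$. If $\sigma$ is large, then
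\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sigma$ has a parametrization in which $g=s^2e^{2v}\Omega$ with
$|v|\le C\ve$;
\item $L$ is invertible, and the solution of $Lu=2s^{-2}$ satisfies
$|u-1|\le Cs^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, $s^2K=1+O(\ve)$. Theorem~\ref{thm:KS} gives (i) together
with $\fint e^{2v}\omega=0$. All means in this proof refer to $\Omega$. Since
$s^2e^{2v}K=1-\Delta v$, equation \eqref{eq:L} becomes
\[
 P:=s^2e^{2v}L=\Delta+2+W,\qquad
 W=\Delta v+3(e^{2v}-1)+\tfrac12s^2e^{2v}\big(|\ko|^2+\oS+6\big).
\]
Each of the three terms of $W$ is $O(\ve)$, and the last has $L^1$-norm
$O(s^{-1-\beta})$. In particular $W=(\Delta+6)v+O(s^{-1-\beta})$ in $L^1$. We
claim that
\begin{equation}\label{eq:moments}
 \fint W\omega^i=O(s^{-1-\beta}),\qquad
 \fint W\omega^i\omega^j=-\frac{2\mH}s\,\delta^{ij}+O(s^{-1-\beta}).
\end{equation}
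The first estimate holds because $\fint e^{2v}\omega=0$ implies
$\fint v\omega=O(\ve^2)$. For the second, note that $\Delta+6$ annihilates
$\omega^i\omega^j-\frac13\delta^{ij}$, so that it suffices to compute $\fint W$.
With $a:=\fint e^{2v}=1+O(\ve)$ we have $\mH=\frac s2\sqrt a\,(1-a)$. Hence
$\fint W=3(a-1)+O(s^{-1-\beta})=-6\mH/s+O(s^{-1-\beta})$, as required.

Now let $Pf=\varphi$ and write $f=b\cdot\omega+f^\perp$ with $b\in\R^3$ and
$\fint f^\perp\omega=0$. From $(\Delta+2)f^\perp=\varphi-Wf$ and
$|W|\le C\ve$ we get
\[
 \|f^\perp\|_\infty\le C\big(\|\varphi\|_\infty+\ve|b|\big).
\]
Multiplying the equation by $\omega$ and using \eqref{eq:moments} gives
\[
 \fint\varphi\,\omega=\fint Wf\omega
 =-\frac{2\mH}s\,b+O\big(s^{-1-\beta}|b|+\ve\|\varphi\|_\infty\big).
\]
As $|\mH|\ge c^{-1}$, it follows that
$|b|\le Cs\,(|\fint\varphi\omega|+\ve\|\varphi\|_\infty)$. Thus $P$ is
injective and, being elliptic and self-adjoint, invertible. For $f=u-1$ we have
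$\varphi=2(e^{2v}-1)-W$. Here $\|\varphi\|_\infty\le C\ve$ and
$|\fint\varphi\omega|\le Cs^{-1-\beta}$, which proves (ii).
\end{proof}

\section{Regularity of asymptotically round covers}\label{sec:covers}

\begin{proposition}[The leaves form a foliation]\label{prop:foliation}
Assume \textup{(a)}, \textup{(c)}, \textup{(d)}, and the bound
$|\ko|\le cs^{1-\delta}$, which follows from \textup{(e)}. For large $\sigma_1$,
the leaves with $\sigma\ge\sigma_1$ are disjoint. Their union $\oE$ is smoothly
parametrized by $[\sigma_1,\infty)\times\Sp$ in such a way that
\[
 \og=u^2d\sigma^2+g_\sigma,\qquad |u-1|\le Cs^{-\beta}.
\]
Moreover, with distances measured in $\oE$,
\begin{equation}\label{eq:dist}
 |\dist(p,\Sigma_\tau)-(\tau-\sigma)|\le1
 \qquad\text{for }p\in\Sigma_\sigma,\ \sigma_1\le\sigma\le\tau .
\end{equation}
\end{proposition}

\begin{proof}
By (d) and \eqref{eq:m0}, $|\mH|$ is bounded away from zero for large $\sigma$,
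so Lemma~\ref{lem:lapse} applies. The implicit function theorem gives a smooth
curve of normal graphs over $\Sigma_\sigma$ with mean curvatures $2\coth t$, for
$t$ near $\sigma$. By (c) they are the leaves $\Sigma_t$. The family is therefore
smooth, and its normal velocity $u$ solves
$Lu=-\partial_\sigma(2\coth\sigma)=2s^{-2}$. In particular $u>0$. Integrating
$u\nu$ gives an immersion $\Psi:[\sigma_1,\infty)\times\Sp\to\oM$ for which
$\Psi^*\og$ has the stated form.

Suppose that $\Psi$ is not injective. An immersion that is injective on a
compact set is injective near it. So there is a first $t$ such that $\Sigma_t$
meets an earlier leaf $\Sigma_{t'}$, say at $p$. As $\Psi$ is injective on
$[\sigma_1,t)\times\Sp$, the open inner side of $\Sigma_t$ and the closed outer
side of $\Sigma_{t'}$ are disjoint near $p$. Thus $\Sigma_t$ touches
$\Sigma_{t'}$ from the inside with the same normal. This forces
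$\coth t\ge\coth t'$, contradicting $t>t'$.

Finally, \eqref{eq:dist} holds as soon as
$\int_{\sigma_1}^\infty\sup_{\Sigma_\sigma}|u-1|\,d\sigma\le1$.
\end{proof}

From now on we also regard $\sigma$ as a function on $\oE$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\step{Overview}
Assuming (a)--(e), we construct a chart in Section~\ref{sec:chart}. The inward
normal exponential map of a distant leaf is almost an isometry from a hyperbolic
annulus. Its inverse converges as the leaf goes to infinity, and a convolution
turns the limit into a smooth chart. In Section~\ref{sec:mass} we identify the
mass. In Section~\ref{sec:existence} we prove the opposite implication.

\subsection{The chart}\label{sec:chart}

\begin{proposition}\label{prop:chart}
If \textup{(a)--(e)} hold, then $\oM$ has a $C^2_\delta$-asymptotically
hyperbolic chart.
\end{proposition}

\begin{proof}
We work in $\oE$, with $\sigma_1$ so large that all leaves are strictly convex.
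In dimension three the Ricci tensor determines the curvature tensor. So by (R2)
all sectional curvatures are $-1+O(e^{-\delta\sigma})$.

\step{The first step (Jacobi fields)}
Let $\tau$ be large and parametrize $\Sigma_\tau$ as in
Lemma~\ref{lem:lapse}(i). By (e),
$\zeta_\tau:=\sinh^2(\tau)\sup_{\Sigma_\tau}|\ko|$ tends to zero. For a constant
$r_0\ge\sigma_1+2$ to be chosen, define on the annulus
$\{r_0\le r\le\tau\}\subset\HH$
\[
 \Phi_\tau(r,\omega):=\exp_\omega\big((r-\tau)\nu\big).
\]
By \eqref{eq:dist}, these geodesics stay in $\oE$ and
$\sigma\circ\Phi_\tau\ge r-1$. In a parallel frame along one of them, the normal
Jacobi fields therefore solve $J''=(1+Q)J$ with $|Q|\le Ce^{-\delta r}$. Write
the matrix of Jacobi fields that describes $d\Phi_\tau$ as $\sinh(r)F(r)$, so
that
\[
 \Phi_\tau^*\og=dr^2+\sinh^2(r)\,e^{2v}\,\Omega(F\cdot,F\cdot).
\]
The Jacobi equation and its initial conditions become
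\[
 (\sinh^2(r)F')'=\sinh^2(r)\,QF,\qquad F(\tau)=1,\qquad F'(\tau)=\ko .
\]
As long as $|F|\le2$ on $[r,\tau]$, two integrations and $\delta>2$ give
\[
 |F'(r)|+|F(r)-1|\le C\big(e^{-\delta r}+\zeta_\tau e^{-2r}\big).
\]
We fix $r_0$, independently of $\tau$, such that the right hand side is at most
$\frac12$ for $r\ge r_0$. Then the estimate holds on all of $[r_0,\tau]$. Hence
$\Phi_\tau$ is an immersion and
\begin{equation}\label{eq:Phi}
 |\Phi_\tau^*\og-\oh|\le
 C\big(e^{-\delta r}+\zeta_\tau e^{-2r}+e^{(2-\delta)\tau}\big).
\end{equation}

\step{The second step (taking the limit)}
A shortest path from $\Sigma_\tau$ to $\Sigma_{\sigma_1}$ starts as one of our
geodesics. By \eqref{eq:dist}, its point with $r=r_0$ has $\sigma\le r_0+1$. The
sphere $\Phi_\tau(r_0,\cdot)$ has diameter at most $C\sinh r_0$. It therefore
lies in $\{\sigma\le\sigma_2\}$ for some $\sigma_2\ge r_0+1$ independent of
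$\tau$. Let $\tau>\sigma_2$. By convexity of the leaves, $\sigma$ has no
interior maximum along a geodesic, so $\sigma\circ\Phi_\tau<\tau$ for $r<\tau$.

Consequently, over $U_\tau:=\{\sigma_2<\sigma\le\tau\}$ the map $\Phi_\tau$ is a
proper local diffeomorphism of manifolds with boundary, and hence a covering. It
has one sheet over $\Sigma_\tau$, so it has an inverse $X_\tau:U_\tau\to\HH$. A
shortest path from $\Sigma_\tau$ to $p\in U_\tau$ is again one of our geodesics.
Thus $r(X_\tau(p))=\tau-\dist(p,\Sigma_\tau)$.

By \eqref{eq:dist}, \eqref{eq:Phi}, and the Arzel\`a--Ascoli theorem, the maps
$X_\tau$ converge locally uniformly along a sequence $\tau\to\infty$ to a map
$X:\{\sigma>\sigma_2\}\to\HH$ with $|r\circ X-\sigma|\le1$. Let $\sigma(p)$ be
large and put $\kappa:=e^{-\delta\sigma(p)}$. Map shortest paths by $X_\tau$ in
one direction and by $\Phi_\tau$ in the other, and let $\tau\to\infty$ in
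\eqref{eq:Phi}. This gives
\begin{equation}\label{eq:X}
 \big|\dist_{\oh}(X(q),X(q'))-\dist(q,q')\big|\le C\kappa
 \qquad\text{for }q,q'\in B_1(p).
\end{equation}
For large $\tau$, the map $\Phi_\tau$ embeds the hyperbolic ball of radius
$\frac12$ about $X_\tau(p)$ into $B_1(p)$, almost isometrically. By
Theorem~\ref{thm:CGT}, the injectivity radius at all such $p$ is at least
$4\iota$ for a fixed $\iota\in(0,\frac14)$.

\step{The third step (smoothing)}
Choose $0\le\chi\in C_c^\infty((0,\iota))$ such that
\[
 \int_{\HH}\chi(\dist_{\oh}(a,a'))\,V(a')\,da'=V(a)
 \qquad\text{for all }a\in\HH .
\]
This is only a normalization, since by symmetry the left hand side is a constant
multiple of $V(a)$. Where $\sigma$ is large, define
\[
 Y(p):=\int\chi(\dist(p,q))\,X(q)\,dq\in\R^{3,1},\qquad
 x:=\frac Y{\sqrt{-\langle Y,Y\rangle}} .
\]
The map $Y$ is smooth, and the construction commutes with the isometries of
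$\HH$. We will see that $Y$ is timelike.

Fix $p$, assume $X(p)=o$, and identify $T_p\oM$ isometrically with $T_o\HH$. By
\eqref{eq:X} and the Rauch comparison theorem,
$f:=X\circ\exp_p\circ\exp_o^{-1}$ preserves distances on $B_\iota(o)$ up to
$O(\kappa)$. Since $\cosh\dist_{\oh}(a,a')=-\langle a,a'\rangle$, this means
\[
 \langle f(a),f(a')\rangle=\langle a,a'\rangle+O(\kappa).
\]
Fix points $a_0,\dots,a_3\in B_\iota(o)$ forming a basis of $\R^{3,1}$. Comparing
Gram matrices, we find a Lorentz transformation $\Lambda$ with
$f(a_j)=\Lambda a_j+O(\kappa)$. Taking $a'=a_j$ then shows
$f=\Lambda+O(\kappa)$ on $B_\iota(o)$. After applying $\Lambda^{-1}$ we have
\[
 X(\exp_p\xi)=\exp_o\xi+O(\kappa)\qquad\text{for }|\xi|<\iota .
\]
Now differentiate $Y$ up to two times under the integral and substitute
$q=\exp_p\xi$. At $p$, the function $\dist(\cdot,q)$ has value $|\xi|$ and
gradient $-\xi/|\xi|$. By the comparison theorems, its Hessian at $p$ and the
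volume element $dq$ differ from their hyperbolic values by $O(\kappa)$ on the
support of $\chi$. Thus $Y$, $dY$, and $\Hess Y$ at $p$ differ by $O(\kappa)$
from $V$, $dV$, and $\Hess V=V\oh$ at $o$. In particular $Y(p)$ is timelike, and
the same comparison holds for $x$. As $x^*\oh=\langle dx,dx\rangle$ and
$\langle V,dV\rangle=0$, we conclude that
\begin{equation}\label{eq:x}
 \dist_{\oh}(x,X)+|x^*\oh-\og|+|\overline\nabla(x^*\oh)|\le Ce^{-\delta\sigma}.
\end{equation}

\step{The fourth step (the map $x$ is a chart)}
For large $\sigma$, the map $x$ is a local diffeomorphism with
$|r\circ x-\sigma|\le2$. For large $R$ it is therefore proper over $\{r>R\}$,
and hence a covering of this simply connected set. Each component of
$x^{-1}\{r>R\}$ is mapped diffeomorphically onto $\{r>R\}$, and so meets the
connected subset $\{\sigma>R+2\}$ of $x^{-1}\{r>R\}$. Hence there is only one
component. Its complement is compact by (b). The decay conditions follow from
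\eqref{eq:x} and (R2).
\end{proof}

\begin{remark}[The borderline case]
If $\zeta_\tau$ is only bounded, the same proof works with
$\kappa=e^{-2\sigma(p)}$ and gives a chart with decay rate $2$. By
Theorem~\ref{thm:counter}(i), this rate cannot be improved.
\end{remark}

\subsection{The mass}\label{sec:mass}

Assume (a)--(e) and take any $C^2_\delta$-asymptotically hyperbolic chart. By
\eqref{eq:rdist}, (b), and Proposition~\ref{prop:foliation}, we have
$r=\sigma+O(1)$. Thus (f) gives $\oS+6=O(e^{-\upsilon r})$. Without (f), the
coarea formula and (R2) still give
\[
 \int_{\oE}e^r|\oS+6|\le C\int_{\sigma_1}^\infty e^{(3-\upsilon)\sigma}d\sigma
 <\infty .
\]
So the mass vector is defined.

Let $n$ and $A$ be the unit normal and the shape operator of $\Sigma_\sigma$
with respect to $\oh$. By (e) and $\delta>2$, we have $A=\coth\sigma+o(s^{-2})$.
Consider the map
\[
 Z:=\cosh(\sigma)\,V-\sinh(\sigma)\,n\ :\ \Sigma_\sigma\to\HH,
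\]
which moves each point inwards by the distance $\sigma$. Its differential is
$\cosh\sigma-\sinh(\sigma)A=o(s^{-1})$, and $\Sigma_\sigma$ has intrinsic
diameter $O(s)$ by Lemma~\ref{lem:lapse}(i). Hence the image of $Z$ lies within
a distance $d=o(1)$ of one point $o_\sigma$.

On $\Sigma_\sigma$, the distance $r'$ from $o_\sigma$ therefore satisfies
$|r'-\sigma|\le d$. A unit tangent vector $\xi$ of $\Sigma_\sigma$ is orthogonal
to $Z$, so $|\xi(\cosh r')|=|\langle\xi,o_\sigma\rangle|\le\sinh d$. Thus the
radial projection $\Sigma_\sigma\to\Sp$ about $o_\sigma$ is a local
diffeomorphism, hence a diffeomorphism, and $\Sigma_\sigma$ is a graph
$r'=\sigma+w(\omega)$ with $\|w\|_{C^1}=o(1)$. Its normal points outwards since
$H>0$. The points $o_\sigma$ stay bounded, since
$\max_{\Sigma_\sigma}r\ge\sigma+r(o_\sigma)-d$.

By (e) and \eqref{eq:graphk}, we have $\|w\|_{C^2}=o(1)$.
Lemmas~\ref{lem:center} and~\ref{lem:graph} now give boosts $\Lambda_z$, with
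$z=z(\sigma)$ bounded, such that
\[
 \Lambda_z^{-1}\vec m=(\mH(\Sigma_\sigma),0,0,0)+o(1).
\]
As $|\mH|$ is bounded away from zero, $\vec m$ is timelike and
$\mH(\Sigma_\sigma)$ converges to the total mass. This proves all of
Theorem~\ref{thm:main} except the existence of the family.

\subsection{Existence of the family}\label{sec:existence}

Let a $C^2_{\delta,\upsilon}$-asymptotically hyperbolic chart with timelike mass
vector be given. After a boost, $\vec m=(m,0,0,0)$ with $m\ne0$. The spatial
part of $\Lambda_z^{-1}\vec m$ is then $-mz$. We use the notation of the
appendix.

\step{One leaf}
Let $\sigma$ be large and let $\varrho$ be the nearest point projection of
$\R^3$ onto its closed unit ball. The set
\[
 \{(z,w):\ |z|\le1,\ \Pi w=0,\ \|w\|\le2C_1\ve\}
\]
is convex and compact in $\R^3\times C^1(\Sp)$. By \eqref{eq:quadratic}, it is
mapped into itself by
\[
 (z,w)\mapsto\big(\varrho(z-m\lambda(z,w)),\,\widetilde w(z,w)\big).
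\]
This map is continuous. Indeed, along a convergent sequence $\Hess w$ converges
weakly in $L^4$, and hence so does $N$. By Schauder's theorem there is a fixed
point. It satisfies $s^2(H-2\coth\sigma)=\lambda\cdot\omega$, so
$s\lambda=6mz+o(1)$ by Lemma~\ref{lem:graph}. It also satisfies $-m\lambda=tz$,
where $t\ge0$, and $t=0$ unless $|z|=1$. But $|z|=1$ would give
$-st=6m^2+o(1)>0$. Therefore $\lambda=0$, that is, $H\equiv2\coth\sigma$.

\step{A smooth family}
Let $\mathcal S$ be the set of pairs $(\sigma,\Sigma)$ with $\sigma>\sigma_0$
for which $\Sigma=\Sigma_\sigma(z,w)$ has $H\equiv2\coth\sigma$, $|z|\le1$,
$\Pi w=0$, and $\|w\|\le\frac1{2C_1}$. By Lemma~\ref{lem:graph}, all these
surfaces satisfy
\begin{equation}\label{eq:apriori}
\begin{gathered}
 \|w\|\le C\ve,\qquad z=o(1),\qquad |\ko|\le Cs^{\frac12-\delta},\\
 \mH=m+o(1),\qquad \vec m(\Sigma)=\vec m+o(1).
\end{gathered}
\end{equation}
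For large $\sigma_0$, their stability operators are thus invertible by
Lemma~\ref{lem:lapse}. So the CMC normal graphs over such a surface that are
small in $W^{2,4}$ form one smooth curve, parametrized by $\sigma$. By
\eqref{eq:apriori} and Lemma~\ref{lem:center}, this curve lies in $\mathcal S$.
By elliptic regularity, the part of $\mathcal S$ over a compact interval is
compact in the smooth topology. Hence $\mathcal S\to(\sigma_0,\infty)$ is a
proper surjective local homeomorphism, and so a covering. Let
$\{\Sigma_\sigma\}$ be a section of it.

We have just seen that this family satisfies (c). Its leaves enclose the origin,
move continuously, and have $r=\sigma+o(1)$. This gives (b), (f), and (R2).
Conditions (d), (e), and (R4) follow from \eqref{eq:apriori}. Finally
$g=s^2(1+O(\ve))\Omega$. So the first positive eigenvalue of $-\Delta_g$ and
the potential of $L$ are both $(2+O(\ve))s^{-2}$, which gives (R3). This
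completes the proof of Theorem~\ref{thm:main}. \qed

\section{Twisting the asymptotic end}\label{sec:twist}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $m>0$ and let $R=R(\rho)\ge4m$ solve $R'=\sqrt{1+R^2-2m/R}$. Then $R$ is
comparable to $e^\rho$. Let $(\theta,\phi)$ be spherical coordinates on $\Sp$
and let $a$ be a smooth function of $\rho$ and $\cos\theta$. For large $\rho$
put
\begin{equation}\label{eq:twist}
 \og:=d\rho^2+R^2\big(d\theta^2+\sin^2\theta\,(d\phi+a\,d\rho)^2\big),
\end{equation}
and extend $\og$ smoothly to $\R^3$. For $a=0$ this is the
Schwarzschild--Anti-de Sitter metric, which has $\oS=-6$ and
$|\oRic+2\og|=O(R^{-3})$.

\step{The leaves}
We have $|d\rho|=1$, so $\og$ is complete. The level sets of $\rho$ have normal
$\nu=\partial_\rho-a\,\partial_\phi$, metric $R^2\Omega$, and second fundamental
form $k=RR'\Omega-\frac12R^2\mathcal L_{a\partial_\phi}\Omega$. In the
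orthonormal frame along $\partial_\theta,\partial_\phi$, the shape operator is
\[
 A=\frac{R'}R+\begin{pmatrix}0&b\\b&0\end{pmatrix},\qquad
 b:=-\tfrac12\sin\theta\;\partial_\theta a .
\]
So $H=2R'/R$ is constant on each level set. It equals $2\coth\sigma$ for
$s^{-2}=R^{-2}(1-2m/R)$, where $\sigma$ increases with $\rho$ and $s/R\to1$.
The normal velocity with respect to $\rho$ is $1$. Hence $L1=-\partial_\rho H$,
that is,
\[
 L=R^{-2}\Big(\Delta+2-\frac{6m}R\Big).
\]
The leaves are thus strictly stable. As $L$ is invertible, they are locally
unique by the inverse function theorem. Therefore (R1), (R3), (R4), (b), and (c)
hold for every choice of $a$.

\step{The curvature}
By the Gau\ss\ equation, the sectional curvature of the tangent planes of the
leaves exceeds its value for $a=0$ by $b^2$. By the Codazzi equation, the
tangential part of $\oRic(\nu,\cdot)$ has norm
$|\dv\ko|=R^{-1}|\partial_\theta b+2b\cot\theta|$. By the Riccati equation, the
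radial curvature operator is $-\mathcal L_\nu A-A^2$. Since $A$ does not depend
on $\phi$, we have $|\mathcal L_{a\partial_\phi}A|\le Cb^2$. So this operator
differs from its value for $a=0$ by $O(|\partial_\rho b+2bR'/R|+b^2)$, and its
trace differs by exactly $-2b^2$. Altogether
\begin{equation}\label{eq:twistcurv}
\begin{gathered}
 \oS+6=-2b^2,\qquad \oG(\nu,\nu)=-2mR^{-3}-b^2,\\
 |\oRic+2\og|\le C\Big(R^{-3}+b^2+|b|+|\partial_\rho b|
 +R^{-1}|\partial_\theta b+2b\cot\theta|\Big).
\end{gathered}
\end{equation}
If $b=O(R^{-2})$, the Ricci-mass of the leaves tends to $(m,0,0,0)$, so that
(d) holds.

\step{The first example}
Let $a:=R^{-2}\cos\theta$. Then $b=\frac12R^{-2}\sin^2\theta$, and
\eqref{eq:twistcurv} gives $|\oRic+2\og|=O(R^{-3})$ and $\oS+6=O(R^{-4})$. Thus
(a)--(d) and (f) hold, and $|\ko|=O(R^{-2})$. As a tensor on $\Sp$,
\[
 \ko=T:=\tfrac12\sin^3\theta\,(d\theta\otimes d\phi+d\phi\otimes d\theta)
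\]
does not depend on $\rho$. It is trace-free, and $\dv_\Omega T$ is a function of
$\theta$ times $d\phi$. Hence $\dv_\Omega\dv_\Omega T=0$.

Suppose that there is a $C^2_\delta$-asymptotically hyperbolic chart with
$\delta>2$. By \eqref{eq:rdist}, its radius satisfies $r=\rho+O(1)$. So
$f:=\cosh r$ is comparable to $R$, and
$\Hess_{\og}f=f\og+O(R^{1-\delta})$. On a leaf, with norms taken with respect to
$\Omega$, this says
\[
 \Hess_\Omega f+\nu(f)\,(RR'\Omega+T)=fR^2\Omega+O(R^{3-\delta}).
\]
Take the inner product with $T$ and integrate over $\Sp$. The multiples of
$\Omega$ drop out, and so does the Hessian after two integrations by parts. As
$a$ and $|T|$ do not depend on $\phi$, we obtain
\[
 \frac d{d\rho}\int_{\Sp}f\,|T|^2\,d\Omega
 =\int_{\Sp}\nu(f)\,|T|^2\,d\Omega=O(R^{3-\delta})=o(e^\rho).
\]
But $\int f|T|^2d\Omega$ is comparable to $e^\rho$. This contradiction proves
(i).

\step{The second example}
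Let $a:=R^{-\delta-1}\psi(R\cos\theta)$ with $0\ne\psi\in C_c^\infty(\R)$. Then
$b=\frac12R^{-\delta}\sin^2\theta\;\psi'(R\cos\theta)$, and
\eqref{eq:twistcurv} gives $|\oRic+2\og|=O(R^{-\delta})$. On each leaf, $b$ is
supported in a band of $\Omega$-area $O(R^{-1})$. So $|\oS+6|$ has mean
$O(R^{-2\delta-1})$, and (a)--(e) hold with $\upsilon=2\delta+1$. However, the
maximum of $|\oS+6|$ is comparable to $R^{-2\delta}$. Since $r=\rho+O(1)$ in
every asymptotically hyperbolic chart, this proves (ii).
\end{proof}

\appendix
\section{Graphs over large spheres}

Fix a $C^2_\delta$-asymptotically hyperbolic chart $x$ with
$\delta\in(\frac52,3]$ and $e^r(\oS+6)\in L^1$. For $z\in\R^3$ let $\Lambda_z$
be the boost taking $o$ to $(\sqrt{1+|z|^2},z)$. We write $\Sigma_\sigma(z,w)$
for the graph $r=\sigma+w(\omega)$ in the chart $\Lambda_z^{-1}\circ x$. Here
$\sigma$ is large, $z$ ranges over a fixed bounded set, and all estimates are
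uniform in $z$ and $w$. Norms and Hessians of tensors on the graph refer to
$\Omega$ unless stated otherwise. We put $\|w\|:=\|w\|_{W^{2,4}}+\|w\|_{C^1}$,
and $\Pi$ denotes the $L^2$-projection onto the span of the $\omega^i$.

With respect to $\oh$, the graph has the fundamental forms
\[
 \sinh^2(r)\,\Omega+dw^2,\qquad
 \frac{\sinh r\cosh r\;\Omega+2\coth r\;dw^2-\Hess w}
 {\sqrt{1+|dw|^2/\sinh^2r}} .
\]
For $\|w\|_{C^1}\le1$, passing from $\oh$ to $\og$ changes them by $O(\ve)$ and
by $O(\ve+s^{-\delta}|\Hess w|)$, respectively. Moreover
\[
 \sinh r\cosh r-\coth\sigma\sinh^2r=-s^{-1}\sinh r\sinh w=-w+O(w^2).
\]
Together these give
\begin{equation}\label{eq:graphk}
 \big|k-\coth(\sigma)\,g+\Hess w+w\,\Omega\big|
 \le C\big(\ve+\|w\|_{C^1}^2\big)\big(1+|\Hess w|\big).
\end{equation}
Let now $\|w\|\le1$. One derivative of $\og-\oh$ along $\Sp$ costs a factor $s$,
so $\gamma:=s^{-2}g$ satisfies
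\begin{equation}\label{eq:graphg}
 \|\gamma-e^{2w}\Omega\|_{W^{1,4}}\le Cs^{1-\delta}\le C\ve^2 .
\end{equation}
Taking the $\gamma$-trace in \eqref{eq:graphk}, we find
\[
 s^2(H-2\coth\sigma)=-(\Delta+2)w+N(z,w),\qquad
 \|N\|_{L^4}\le C(\ve+\|w\|^2).
\]
The term $N$ is affine in $\Hess w$, with coefficients depending smoothly on
$(z,\omega,w,dw)$. Define $\lambda(z,w)\in\R^3$ and $\widetilde w(z,w)$ by
$\lambda\cdot\omega=\Pi N$, $(\Delta+2)\widetilde w=N-\Pi N$, and
$\Pi\widetilde w=0$. Then, for a constant $C_1\ge1$,
\begin{equation}\label{eq:quadratic}
 |\lambda(z,w)|+\|\widetilde w(z,w)\|\le C_1(\ve+\|w\|^2).
\end{equation}

\begin{lemma}[Choosing the center]\label{lem:center}
If $\|w\|$ is small, then $\Sigma_\sigma(z,w)=\Sigma_\sigma(z',w')$ with
$\Pi w'=0$ and $|z'-z|+\|w'\|\le C\|w\|$.
\end{lemma}

\begin{proof}
A further boost $\Lambda_y^{-1}$ gives polar coordinates $(r',\omega')$ with
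\[
 \cosh r'=\sqrt{1+|y|^2}\cosh r-(y\cdot\omega)\sinh r .
\]
Both $r'-r$ and $\omega'$ are smooth functions of $(y,e^{-r},\omega)$ up to
$e^{-r}=0$, and $r'-r=-y\cdot\omega+O(|y|^2)$. For small $y$, the surface is
therefore the graph of a function $w_y$ with $\|w_y\|\le C(\|w\|+|y|)$ and
\[
 w_y=w-y\cdot\omega+O(|y|^2+|y|\,\|w\|).
\]
Identify the range of $\Pi$ with $\R^3$. Then $y\mapsto y+\Pi w_y$ maps the ball
$|y|\le2|\Pi w|$ into itself, and Brouwer's theorem gives $y$ with $\Pi w_y=0$.
Finally, $\Lambda_z\Lambda_y$ differs from a boost $\Lambda_{z'}$ by a rotation,
which affects neither the norms nor the condition $\Pi w_y=0$.
\end{proof}

\begin{lemma}[Graphs and the mass vector]\label{lem:graph}
Suppose that $\Pi w=0$, $\|w\|\le\frac1{2C_1}$, and that
$\Sigma=\Sigma_\sigma(z,w)$ satisfies
$s^2(H-2\coth\sigma)=\lambda\cdot\omega$ for some $\lambda\in\R^3$. Then
$\|w\|+|\lambda|\le2C_1\ve$, and the spatial part of $\Lambda_z^{-1}\vec m$ is
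$-\frac s6\lambda+o(1)$.

If $\lambda=0$, then $|\ko|_g\le Cs^{\frac12-\delta}$, and both
$\Lambda_z^{-1}\vec m$ and $\vec m(\Sigma)$ equal $(\mH(\Sigma),0,0,0)+o(1)$.
\end{lemma}

\begin{proof}
The function $w$ is smooth by elliptic regularity. We have $w=\widetilde w(z,w)$
and $\lambda=\lambda(z,w)$, so the first estimate follows from
\eqref{eq:quadratic}. Then \eqref{eq:graphk} gives $\|\ko\|_{L^4}\le C\ve$.

The curvature forms $K_\gamma d\mu_\gamma$ of $\gamma$ and
$(1-\Delta w)\,d\Omega$ of $e^{2w}\Omega$ differ by the exterior derivative of
the difference of their connection forms. By \eqref{eq:graphg}, this difference
is $O(\ve^2)$ in $L^4$. Since $\Pi w=0$, we get
\[
 \int K_\gamma\,\omega\,d\mu_\gamma=O(\ve^2),\qquad
 \int\omega\,d\mu_\gamma=O(\ve^2).
\]
By \eqref{eq:gauss},
$K_\gamma=1+\lambda\cdot\omega-s^2\oG(\nu,\nu)+O(\ve^2)$ in $L^1$. Therefore
\begin{equation}\label{eq:KW}
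 \int_\Sigma\oG(\nu,\nu)\,\omega\,d\mu=\frac{4\pi}3\lambda+O(\ve^2).
\end{equation}
Put $\omega^0:=1$. Along $\Sigma$ we have
$|\nabla^{\oh}V^\alpha-s\,\omega^\alpha\nu|_{\og}\le Cs\ve$. As
$\int_\Sigma|\oG|_{\og}\,d\mu\le C\ve$ and $s\ve^2\to0$, formula \eqref{eq:mass}
gives
\begin{equation}\label{eq:flux}
 (\Lambda_z^{-1}\vec m)^\alpha
 =-\frac s{8\pi}\int_\Sigma\oG(\nu,\nu)\,\omega^\alpha\,d\mu+o(1).
\end{equation}
With \eqref{eq:KW}, this proves the claim on the spatial part.

Now let $\lambda=0$. Since $|\Sigma|=4\pi s^2(1+O(\ve))$, the right hand side of
\eqref{eq:flux} for $\alpha=0$ is $m^0(\Sigma)+o(1)$. By \eqref{eq:m0} this is
$\mH(\Sigma)+o(1)$. Next, $|\gamma-\Omega|\le C\ve$. So for $i=1,2,3$ the
eigenfunction $|\Sigma|^{1/2}f_i$ of $-\Delta_\gamma$ has eigenvalue
$2+O(\ve)$, and its image under $\Delta+2$ is $O(\ve)$ in $H^{-1}$. It is thus
within $O(\ve)$ of the range of $\Pi$ in $L^2$, and \eqref{eq:KW} gives
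$m^i(\Sigma)=O(s\ve^2)=o(1)$.

Finally, the Codazzi equation gives
$\dv_\gamma\ko=s^2\,\oRic(\nu,\cdot)=O(s\ve)$. The divergence is elliptic on
trace-free symmetric tensors on a surface, and $\gamma$ is $W^{1,4}$-close to
$\Omega$. Hence $\|\ko\|_{W^{1,4}}\le Cs\ve$. By the Gagliardo--Nirenberg
inequality,
\[
 \|\ko\|_\infty\le C\|\ko\|_{L^4}^{1/2}\|\ko\|_{W^{1,4}}^{1/2}\le Cs^{1/2}\ve .
\]
As $|\ko|_g\le Cs^{-2}|\ko|_\Omega$, this is the stated bound.
\end{proof}

\end{document}
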